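\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
{\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
{\endinnercustomtheorem}
\newtheorem{innercustomcorollary}{Corollary}
\newenvironment{customcorollary}[1]
{\renewcommand\theinnercustomcorollary{#1}\innercustomcorollary}
{\endinnercustomcorollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Explicit degree bounds in White's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Matroid, toric ideal, symmetric exchange, White's conjecture, saturation}

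\begin{abstract}
White's conjecture, that symmetric exchanges generate the toric ideal of a matroid, was recently disproved in degree two. By a theorem of Laso\'n it is nevertheless true above a threshold depending only on the rank $r$. His threshold is a tower of exponentials of height linear in $r$.

We prove the conjecture in all degrees at least $r^24^r$, and, for matroids representable over some field, in all degrees at least $r^6$. For an arbitrary matroid on $n$ elements, degree $2r^2n$ is also sufficient. All three bounds hold for ordered sequences of bases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem description}

Fix a field $\K$ and a matroid $M$ of rank $r\geq 1$, with ground set $E$ and family of bases $\mathfrak{B}$. The polynomial relations among the monomials $\prod_{e\in B}x_e$, for $B\in\mathfrak{B}$, form the \emph{toric ideal} $I_M\subset\K[y_B:B\in\mathfrak{B}]$. For representable matroids these ideals describe, up to rescaling of coordinates, the closures of torus orbits in Grassmannians \cite{GGMS87}.

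We write $A+e$ and $A-e$ for $A\cup\{e\}$ and $A\setminus\{e\}$. Suppose that $B,D$ are bases, $e\in B\setminus D$, $f\in D\setminus B$, and that $B'=B-e+f$ and $D'=D-f+e$ are bases too. Passing from $(B,D)$ to $(B',D')$ is a \emph{symmetric exchange}. The binomials $y_By_D-y_{B'}y_{D'}$ obtained in this way generate an ideal $J_M\subset I_M$.

Two sequences of $k$ bases are \emph{compatible} if every element of $E$ occurs in them equally often. They are \emph{equivalent} if one can be turned into the other by symmetric exchanges, each applied to the bases in any two positions. The order of the bases matters here, and permuting them is not an allowed operation.

\begin{conjecture}[White, \cite{Wh80}]\label{ConjWhite}
For every matroid $M$ and every $k$:
\begin{enumerate}
\item the homogeneous parts $(I_M)_k$ and $(J_M)_k$ are equal,
\item any two compatible sequences of $k$ bases are equivalent.
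\end{enumerate}
\end{conjecture}

The space $(I_M)_k$ is spanned by the binomials $y_{B_1}\cdots y_{B_k}-y_{D_1}\cdots y_{D_k}$ given by compatible sequences. So for each $M$ and $k$, statement (2) implies statement (1).

In 2026 Larson \cite{Lar26} found a binary matroid of rank $9$ for which both statements fail at $k=2$. Thus a lower bound on $k$ cannot be avoided, and the problem is to determine how large $k$ has to be.

\subsection{State of the art}

The equality $I_M=J_M$ holds for graphic matroids \cite{Bl08}, strongly base orderable matroids \cite{LM14}, sparse paving and paving matroids \cite{Bo13,YY25}, and matroids of rank three \cite{Ka10}. Ercan \cite{Er26} has recently proved Conjecture \ref{ConjWhite} for regular matroids, split matroids, matroids of rank at most five, and several other classes. White's weaker conjecture that $I_M$ is generated by quadrics is open, although quadratic Gr\"obner bases need not exist \cite{BCLLM26,DFMR26}.

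For arbitrary matroids, Laso\'n and Micha{\l}ek \cite{LM14} showed that $(I_M)_k=(J_M)_k$ for large $k$. Their threshold is proportional to the number of bases of $M$, which may be exponential in $\lvert E\rvert$. Laso\'n then removed the dependence on the ground set.

\begin{theorem}[Laso\'n, \cite{La21}]\label{TheoremLason}
There is a function $c$ such that $(I_M)_k=(J_M)_k$ whenever $M$ has rank $r$ and $k\geq c(r)$.
\end{theorem}

The proof combines a bound $(r+3)!$ on the degrees of generators of $I_M$ with a Ramsey argument. The latter passes through two exponentials at each step of an induction on the rank, so the resulting $c(r)$ is a tower of height linear in $r$. Ercan \cite{Er26} has greatly improved the first ingredient: $I_M$ is generated in degree at most $\max\{2,r\}$, and has a Gr\"obner basis of degree at most $\max\{2,\binom{r+1}{2}\}$. These bounds do not say when $I_M$ and $J_M$ agree, and inserting them into the proof of Theorem \ref{TheoremLason} leaves the tower in place. We know of no earlier improvement on the tower, either for all matroids or for all representable ones.

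\subsection{Our results}

We replace the tower by a single exponential, and by a polynomial in the representable case.

\begin{customtheorem}{\ref{TheoremExplicit}}
Let $M$ be a matroid of rank $r$ on $n$ elements. Suppose that one of the following holds:
\begin{enumerate}
\item $k\geq r^24^r$,
\item $M$ is representable over some field and $k\geq r^6$,
\item $k\geq 2r^2n$.
\end{enumerate}
Then any two compatible sequences of $k$ bases of $M$ are equivalent. In particular, $(I_M)_k=(J_M)_k$.
\end{customtheorem}

Complementing all bases preserves compatibility and symmetric exchanges, so the rank may be replaced by the corank, provided the latter is positive.

The three bounds come from one statement. Say that an element $p$ is \emph{separated} from a set $U$ if $U$ is covered by four flats, not necessarily distinct, none of which contains $p$. A sequence of elements is \emph{separated} if each term is separated from the set of its predecessors. Let $\lambda(M)$ be the greatest length of a separated sequence in $M$.

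\begin{customtheorem}{\ref{TheoremMain}}
If $M$ has rank $r$ and $k\geq r(r+1)\lambda(M)+r+2$, then any two compatible sequences of $k$ bases of $M$ are equivalent.
\end{customtheorem}

In the noncommutative form of White's conjecture, exchanges are allowed only between consecutive bases. In characteristic zero we obtain this form as well.

\begin{customcorollary}{\ref{CorollaryNoncommutative}}
Let $M$ be a matroid of rank $r$ representable over a field of characteristic zero, and let $k\geq r^6$. Then any two compatible sequences of $k$ bases are joined by symmetric exchanges between consecutive bases.
\end{customcorollary}

We do not obtain a polynomial bound in $r$ for all matroids. Proposition \ref{PropositionExample} shows that a better estimate of $\lambda(M)$ cannot give one. Nor do we know whether the optimal threshold has to grow with $r$.

\subsection{Outline of the paper}

Section \ref{SectionSequences} reduces the problem to two partitions of the ground set into bases that differ in at most $r+1$ positions. All the other bases are then available as helpers.

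Laso\'n and Micha{\l}ek \cite[Claim 4]{LM14} showed that many copies of one basis are enough help. Laso\'n's idea in \cite{La21} is to imitate such copies by distinct bases. He does so by finding a blow-up of a basis, that is, many bases whose corresponding elements can replace one another in all the required ways at once. This is the step that needs Ramsey theory.

We also imitate copies of a basis $C$, but we never build a blow-up. An element $p\in C$ is represented by a substitute taken from a helper, and the substitute may be changed between any two steps. It therefore has to avoid only four hyperplanes at a time, and it can do so as long as $p$ is not separated from the set of candidates. In Section \ref{SectionSeparated} we bound $\lambda(M)$ and use it to choose $C$. In Section \ref{SectionSubstitutes} we carry out the substitution. The one actual copy of $C$ serves there to pass from one substitute to the next. Section \ref{SectionBounds} assembles the results.

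\section{Sequences of bases}\label{SectionSequences}

Our terminology follows \cite{Ox11}. Closure is denoted by $\cl$. For a basis $D$ and an element $x\notin D$ put
$$\Gamma(x,D)=\{u\in D: D-u+x\text{ is a basis}\}=\{u\in D:x\notin\cl(D-u)\}.$$
The set $\Gamma(x,D)+x$ is the fundamental circuit of $x$ with respect to $D$.

We start with the usual passage to disjoint bases, as in \cite{Bl08}.

\begin{observation}\label{ObservationParallel}
Given two compatible sequences of $k$ bases of $M$, there is a matroid $\widetilde M$ of the same rank with $\lambda(\widetilde M)\leq\lambda(M)$, and two ordered partitions of its ground set into $k$ bases, such that the sequences are equivalent if the partitions are.
\end{observation}

\begin{proof}
Replace each element by as many parallel copies as it has occurrences in either sequence, deleting it if there are none. In each sequence assign the copies bijectively to the occurrences. Under the projection to $M$, a symmetric exchange becomes a symmetric exchange or the identity, and a separated sequence becomes a separated sequence.
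\end{proof}

We need the augmenting path form of the matroid partition theorem.

\begin{theorem}[Edmonds \cite{Ed65}, see {\cite[Section 42.3]{Sc03}}]\label{TheoremAugmenting}
Let $N_1,\dots,N_k$ be matroids on a set $S$, and let $A_1,\dots,A_k$ be a partition of $S-y$, for some $y\in S$, with $A_i$ independent in $N_i$. Draw an arc $z\to z'$ if for some $i$ we have $z'\in A_i$, $z\notin A_i$, and $A_i-z'+z$ is independent in $N_i$. Call $z$ \emph{terminal} for $i$ if $z\notin A_i$ and $A_i+z$ is independent in $N_i$.

Suppose that $S$ has a partition into sets independent in $N_1,\dots,N_k$, respectively. Then some directed path $y=z_0\to\dots\to z_m$ ends at a terminal element. If the path is a shortest one and $z_m$ is terminal for $i$, then such a partition of $S$ is obtained by putting $z_h$ in the place of $z_{h+1}$ for every $h<m$, and adding $z_m$ to $A_i$.
\end{theorem}

The next lemma is a slightly weaker form of Ercan's bound on the degrees of generators \cite[Theorem 10.4]{Er26}. We include a short proof. For graphs, the same estimate of the length of a shortest path appears in \cite[Lemma 9]{KR26}.

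\begin{lemma}\label{LemmaLocal}
Any two ordered partitions of $E$ into $k$ bases are joined by a chain of such partitions in which consecutive members differ in at most $r+1$ positions.
\end{lemma}

\begin{proof}
Let the partitions be $(B_1,\dots,B_k)$ and $(D_1,\dots,D_k)$. If $B_1=D_1$, delete this basis and use induction on $k$. So it suffices to show that, when $B_1\neq D_1$, we can increase $\lvert B_1\cap D_1\rvert$ by changing at most $r+1$ positions.

Put $I=B_1\cap D_1$ and take $x\in D_1\setminus B_1$, say $x\in B_2$. The fundamental circuit of $x$ with respect to $B_1$ is not contained in $D_1$, so $B_1-y+x$ is a basis for some $y\in B_1\setminus D_1$. Apply Theorem \ref{TheoremAugmenting} to $S=E\setminus(I+x)$, the matroids $N_1=M/(I+x)$ and $N_i=M\vert_S$ for $i\geq2$, and the sets
$$A_1=B_1\setminus(I+y),\qquad A_2=B_2-x,\qquad A_i=B_i\quad(i\geq 3).$$
Its hypothesis holds because of the partition $D_1\setminus(I+x),D_2,\dots,D_k$. Let $z_0\to\dots\to z_m$ be a shortest path from $y$ to a terminal element. For $i\neq2$ the set $A_i$ is a basis of $N_i$, so $z_m$ is terminal for $2$. Augment along the path and return $I+x$ to the first part. We get a partition of $E$ into $k$ independent sets, which are bases as $\lvert E\rvert=kr$. The first of them contains $I+x$, and at most $m+2$ positions have changed.

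It remains to bound $m$. For $h<m$ let $F_h$ be the closure of $A_i-z_{h+1}$ in $N_i$, where $z_{h+1}\in A_i$. Let $F_m$ be the closure of $A_2$ in $N_2$. Each $F_h$ is a flat of $M\vert_S$ and does not contain $z_h$. It does contain every $z_g$ with $g<h$. Indeed, otherwise there would be an arc $z_g\to z_{h+1}$, or, if $h=m$, the element $z_g$ would be terminal. Hence $z_0,\dots,z_m$ are independent in $M$, and $m+2\leq r+1$.
\end{proof}

\section{Separated sequences}\label{SectionSeparated}

A subsequence of a separated sequence is separated. No term is a loop, since loops lie in all flats. Any ordering of a basis is separated, so $\lambda(M)\geq r$. In the other direction we have three estimates. The second uses the triangular criterion of the linear algebra method, see \cite{BF92}.

\begin{proposition}\label{PropositionLambda}
Let $M$ have rank $r$. Then:
\begin{enumerate}
\item $\lambda(M)\leq(4^r-1)/3$,
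\item $\lambda(M)\leq\binom{r+3}{4}$ if $M$ is representable over some field,
\item $\lambda(M)\leq\lvert E\rvert$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f(\rho)$ be the greatest length of a separated sequence whose terms form a set of rank at most $\rho$. Then $f(0)=0$. For $\rho\geq1$ take such a sequence, and four flats separating its last term from the others. The terms in any one of these flats do not span the last term, so they form a separated sequence of rank at most $\rho-1$. Hence $f(\rho)\leq4f(\rho-1)+1$.

(2) Represent $M$ in $\F^r$, and let $p_1,\dots,p_m$ be separated. For each of the four flats associated with $p_i$, choose a linear form vanishing on the flat but not at $p_i$. The product $f_i$ of these forms satisfies $f_i(p_i)\neq0$, and $f_i(p_j)=0$ for $j<i$. So the matrix $(f_i(p_j))$ is nonsingular, and $f_1,\dots,f_m$ are linearly independent. They lie in the space of homogeneous quartics in $r$ variables, which has dimension $\binom{r+3}{4}$.

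(3) The terms of a separated sequence are distinct.
\end{proof}

The following lemma is the only place in the proof of Theorem \ref{TheoremMain} where we need many bases.

\begin{lemma}\label{LemmaSelection}
Let $X\subset E$, and let $\mathcal{Q}$ be a family of more than $\lvert X\rvert\lambda(M)$ pairwise disjoint bases, all disjoint from $X$. Then there are a basis $C\in\mathcal{Q}$ and pairwise disjoint subfamilies $\mathcal{Q}_x\subset\mathcal{Q}\setminus\{C\}$, for $x\in X$, such that no element of $\Gamma(x,C)$ is separated from
$$U_x=\bigcup_{D\in\mathcal{Q}_x}\Gamma(x,D).$$
\end{lemma}

\begin{proof}
Treat the elements $x\in X$ one after another, starting each time with $\mathcal{Q}_x=\emptyset$. As long as there are an unused basis $D\in\mathcal{Q}$ and an element $p\in\Gamma(x,D)$ separated from the current set $U_x$, add $D$ to $\mathcal{Q}_x$ and record $p$. Each recorded element enters $U_x$, so the elements recorded for $x$ form a separated sequence. Hence $\lvert\mathcal{Q}_x\rvert\leq\lambda(M)$.

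When the process for $x$ stops, every basis still unused satisfies the required condition for $x$. At the very end at least one basis is unused, and we take it as $C$.
\end{proof}

Without representability $\lambda(M)$ can indeed be exponential in the rank. This fact is not used later. The construction follows the idea of Balcan and Harvey \cite{BH18} of imposing rank constraints only on small subfamilies of a random family of sets.

\begin{proposition}\label{PropositionExample}
For every $m\geq1$ there is a matroid $M$ of rank $6m+3$ with $\lambda(M)\geq2^m$.
\end{proposition}

\begin{proof}
Let $\lvert P\rvert=2^m$, $t=2m+1$ and $r=3t$. Independently for each $p\in P$, split $P-p$ uniformly at random into two sets. This gives sets $A_\omega$ indexed by $\Omega=P\times\{0,1\}$. For $T\subset\Omega$ write $A_T=\bigcap_{\omega\in T}A_\omega$. If $\lvert T\rvert=t$, a given $t$-subset of $P$ lies in $A_T$ with probability at most $2^{-t^2}$. There are fewer than $2^{(m+1)t}2^{mt}=2^{t^2}$ choices of $T$ and of the subset. So we can fix the splittings so that $\lvert A_T\rvert<t$ whenever $\lvert T\rvert\geq t$.

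Enlarge each $A_\omega$ by its own set $Z_\omega$ of $r-1$ new elements. This does not affect $A_T$ for $\lvert T\rvert\geq2$. Let $E=A_\emptyset$ be the union of $P$ and all the $Z_\omega$. Call $I\subset E$ independent if
$$\lvert I\cap A_T\rvert\leq r-\lvert T\rvert\qquad\text{whenever }\lvert T\rvert\leq t.$$
The inequality then holds for $\lvert T\rvert\leq2t$ as well. Say that $T$ is tight for $I$ if $\lvert T\rvert\leq t$ and equality holds. If $T$ and $T'$ are tight, then so is $T\cap T'$, because
$$\lvert I\cap A_{T\cap T'}\rvert\geq\lvert I\cap A_T\rvert+\lvert I\cap A_{T'}\rvert-\lvert I\cap A_{T\cup T'}\rvert\geq r-\lvert T\cap T'\rvert.$$
Let $J$ be an independent set larger than $I$. If no set is tight for $I$, any element of $J\setminus I$ can be added to $I$. Otherwise let $T_0$ be the smallest tight set. Since $\lvert J\cap A_{T_0}\rvert\leq\lvert I\cap A_{T_0}\rvert$, some $e\in J\setminus I$ lies outside $A_{T_0}$, hence outside $A_T$ for every tight $T$. Then $I+e$ is independent. Thus we have defined a matroid.

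The set $A_\omega$ has rank at most $r-1$, while $Z_\omega+p$ is independent for every $p\in P\setminus A_\omega$. So the matroid has rank $r$, and $p\notin\cl(A_\omega)$ for such $p$. Therefore each $p\in P$ is separated from $P-p$, and any ordering of $P$ is a separated sequence.
\end{proof}

\section{Substitutes for a repeated basis}\label{SectionSubstitutes}

In this section we prove the following.

\begin{theorem}\label{TheoremLocal}
Let $M$ have rank $r$, let $d\geq2$ and $k\geq d+dr\lambda(M)+1$. Then two ordered partitions of $E$ into $k$ bases that differ in at most $d$ positions are equivalent.
\end{theorem}

After renumbering the positions, the partitions are
$$(B_1,\dots,B_d,B_{d+1},\dots,B_k)\quad\text{and}\quad(B'_1,\dots,B'_d,B_{d+1},\dots,B_k).$$
Put $X=B_1\cup\dots\cup B_d=B'_1\cup\dots\cup B'_d$, and call its $dr$ elements \emph{tokens}. Apply Lemma \ref{LemmaSelection} to $X$ and $\mathcal{Q}=\{B_{d+1},\dots,B_k\}$. We fix the resulting $C$, $\mathcal{Q}_x$ and $U_x$ for the whole section, and abbreviate $\Gamma(x,C)$ to $\Gamma_x$. The conclusion of the lemma reads:
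\begin{equation}\label{EquationAvoid}
\begin{gathered}
\text{for every }p\in\Gamma_x\text{ and any four flats not containing }p,\\
\text{some element of }U_x\text{ lies in none of them.}
\end{gathered}
\end{equation}

A \emph{configuration} $\kappa$ consists of an ordered partition $(X_1,\dots,X_d)$ of $X$ into $r$-element sets, and a map $v:X\to E$ such that every $v(X_i)$ is a basis. We call $v(x)$ the \emph{value} of the token $x$. Tokens in different parts may have equal values. For $x\in X_i$ put
$$H_\kappa(x)=\cl\bigl(v(X_i-x)\bigr).$$
Let $\kappa[x\mapsto z]$ be obtained from $\kappa$ by changing the value of $x$ to $z$. It is a configuration if and only if $z\notin H_\kappa(x)$. In particular, $v(x)\notin H_\kappa(x)$.

For $Y\subset X$, a \emph{$Y$-configuration} is a configuration in which
$$v(x)\in U_x+x\quad\text{for }x\in Y,\qquad v(x)\in\Gamma_x+x\quad\text{for }x\notin Y.$$
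Thus tokens outside $Y$ may use elements of $C$ as if $C$ were available in many copies, whereas tokens in $Y$ have to use substitutes. Two $Y$-configurations $\kappa,\kappa'$, with value maps $v,v'$, are related by a \emph{move} in each of the following cases.

\begin{enumerate}
\item[(M1)] We have $v=v'$, and the partitions differ by interchanging two tokens.
\item[(M2)] They differ only in the value of one token $x$, and one of the two values is $x$ itself.
\item[(M3)] They differ only in the value of one token $x\in Y$, and there is $p\in\Gamma_x$ such that $v(x),v'(x)\in U_x\setminus\cl(C-p)$ and $\kappa[x\mapsto p]$ is a configuration. We call $\kappa[x\mapsto p]$ a \emph{witness} of the move.
\end{enumerate}

A witness is not required to be a $Y$-configuration. Let $\alpha$ and $\beta$ be the configurations with partitions $(B_1,\dots,B_d)$ and $(B'_1,\dots,B'_d)$ in which every token is its own value. They are $Y$-configurations for every $Y$. We will join them by moves first for $Y=\emptyset$, and then enlarge $Y$ one token at a time.

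The first lemma is a version of \cite[Claim 4]{LM14}. What matters for us is that it can be proved with moves (M1) and (M2) alone.

\begin{lemma}\label{LemmaRepeated}
Any two $\emptyset$-configurations are joined by moves through $\emptyset$-configurations.
\end{lemma}

\begin{proof}
Call an $\emptyset$-configuration \emph{settled} if all values lie in $C$. Suppose that $v(x)=x$ in some $\emptyset$-configuration $\kappa$. Since $x\in\cl(\Gamma_x)$ and $x\notin H_\kappa(x)$, some $p\in\Gamma_x$ lies outside $H_\kappa(x)$, and a move (M2) gives $x$ the value $p$. So every $\emptyset$-configuration is joined to a settled one.

In a settled configuration $v(X_i)=C$ for all $i$. The value maps of settled configurations are therefore exactly the maps $v:X\to C$ which satisfy $v(x)\in\Gamma_x$ and take every value $d$ times. Denote the set of these maps by $\mathcal{V}$. Two settled configurations with the same map are joined by interchanging tokens of equal value. It remains to join configurations with different maps $v,v'\in\mathcal{V}$.

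Draw an arc $v(x)\to v'(x)$ for each token $x$ with $v(x)\neq v'(x)$. Every element of $C$ has equal indegree and outdegree, so the arcs decompose into directed cycles. Changing $v$ along one cycle keeps it in $\mathcal{V}$. We may thus assume that $v$ and $v'$ differ exactly at tokens $x_1,\dots,x_\ell$, where $\ell\geq2$ and
$$v(x_i)=p_i,\qquad v'(x_i)=p_{i+1},$$
with $p_1,\dots,p_\ell$ distinct and $p_{\ell+1}=p_1$. We use induction on $\ell$.

Suppose first that some $\Gamma_{x_i}$ contains an element $p_j$ other than $p_i$ and $p_{i+1}$. Rotating the indices, assume that $i=\ell$, so $2\leq j\leq\ell-1$. Let $v''$ agree with $v$, except that $v''(x_h)=p_{h+1}$ for $j\leq h<\ell$, and $v''(x_\ell)=p_j$. Then $v''\in\mathcal{V}$. It differs from $v$ along a cycle of length $\ell-j+1$, and from $v'$ along a cycle of length $j$. Both are shorter than $\ell$, so the induction hypothesis applies.

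Suppose now that $\Gamma_{x_i}\cap\{p_1,\dots,p_\ell\}=\{p_i,p_{i+1}\}$ for all $i$. Let $L=\{1,\dots,\ell-1\}$. We claim that for every $I\subset L$ the sets
\begin{align*}
C_I&=\bigl(C\setminus\{p_i:i\in I\}\bigr)\cup\{x_i:i\in I\},\\
C'_I&=\bigl(C\setminus\{p_{i+1}:i\in I\}\bigr)\cup\{x_i:i\in I\}
\end{align*}
are bases. Indeed, as $\Gamma_{x_i}+x_i$ is a circuit, $p_i$ is spanned by $x_i$, $p_{i+1}$ and $C\setminus\{p_1,\dots,p_\ell\}$. Since $p_\ell\in C_I$, descending induction on $i$ shows that $C_I$ spans all the $p_i$, and hence spans $C$. For $C'_I$ the same argument runs upwards from $p_1\in C'_I$.

Choose a settled configuration with map $v$ in which $x_1,\dots,x_{\ell-1}\in X_1$ and $x_\ell\in X_2$. Let $a$ be the token of $X_1$ with value $p_\ell$, and $b$ the token of $X_2$ with value $p_1$. Neither of them is among $x_1,\dots,x_\ell$. Now proceed in three stages.
\begin{enumerate}
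\item Change the value of $x_i$ to $x_i$, for $i=1,\dots,\ell$. The basis $v(X_1)$ passes through sets $C_I$ and ends at $C_L$. The basis $v(X_2)$ becomes $C-p_\ell+x_\ell$.
\item Interchange $a$ and $b$. The two bases become $C'_L$ and $C-p_1+x_\ell$. The latter is a basis because $p_1\in\Gamma_{x_\ell}$.
\item Change the value of $x_i$ to $p_{i+1}$, for $i=1,\dots,\ell$. The first basis passes through sets $C'_I$, and both bases end at $C$.
\end{enumerate}
Every step is a move (M1) or (M2), and the result is a settled configuration with map $v'$.
\end{proof}

The next lemma is the heart of the argument, and explains the number four in the definition of separation.

\begin{lemma}\label{LemmaLifting}
Let $Y\subset X$ and $y\in X\setminus Y$. If $\alpha$ and $\beta$ are joined by moves through $Y$-configurations, then they are joined by moves through $(Y+y)$-configurations.
\end{lemma}

\begin{proof}
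We define the \emph{lifts} of a $Y$-configuration $\kappa$. If $v(y)=y$, the only lift is $\kappa$ itself. If $v(y)=p\in\Gamma_y$, the lifts are the configurations
$$\kappa[y\mapsto u],\qquad u\in U_y\setminus\bigl(H_\kappa(y)\cup\cl(C-p)\bigr).$$
They exist by \eqref{EquationAvoid}. All lifts are $(Y+y)$-configurations. Two distinct lifts of $\kappa$ are related by a move (M3) at the token $y$, with witness $\kappa$. Moreover, $\alpha$ and $\beta$ are their own lifts. So it is enough to show that if $Y$-configurations $\kappa,\kappa'$ are related by a move, then some lift of $\kappa$ and some lift of $\kappa'$ are related by a move.

If $v(y)=v'(y)=y$, the given move will do.

If $v(y)\neq v'(y)$, the move is (M2) at $y$, because $y\notin Y$. Say $v(y)=y$. Then $\kappa$ is related by (M2) to any lift of $\kappa'$.

Finally, suppose that $v(y)=v'(y)=p\in\Gamma_y$. If the move is (M3), let $\kappa''$ be a witness of it, and otherwise let $\kappa''=\kappa$. A witness differs from $\kappa$ only at a token of $Y$, so $y$ has value $p$ in all of $\kappa,\kappa',\kappa''$. Hence none of the four flats
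$$H_\kappa(y),\qquad H_{\kappa'}(y),\qquad H_{\kappa''}(y),\qquad\cl(C-p)$$
contains $p$. By \eqref{EquationAvoid} some $u\in U_y$ lies in none of them. Then $\kappa[y\mapsto u]$ and $\kappa'[y\mapsto u]$ are lifts of $\kappa$ and $\kappa'$, and they are related by a move of the same type as the given one. In the case (M3), a witness is $\kappa''[y\mapsto u]$.
\end{proof}

When $Y=X$, no token has its value in $C$, and a configuration describes an actual partition of $E$. Namely, for an $X$-configuration $\kappa$ define a sequence $\Sigma(\kappa)$ of $k$ bases as follows. Its first $d$ terms are $v(X_1),\dots,v(X_d)$. For each token $x$ whose value $u$ is not $x$, the basis $D\in\mathcal{Q}_x$ containing $u$ is replaced by $D-u+x$, which is a basis because $u\in\Gamma(x,D)$. All other members of $\mathcal{Q}$, in particular $C$, are left as they are. The families $\mathcal{Q}_x$ are pairwise disjoint, so no member of $\mathcal{Q}$ is altered twice, and $\Sigma(\kappa)$ is an ordered partition of $E$ into bases.

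\begin{lemma}\label{LemmaRealization}
If $X$-configurations $\kappa,\kappa'$ are related by a move, then $\Sigma(\kappa)$ and $\Sigma(\kappa')$ are equivalent.
\end{lemma}

\begin{proof}
A move (M1) is a symmetric exchange between two of the first $d$ positions. A move (M2) at $x\in X_i$, between the values $x$ and $u\in D\in\mathcal{Q}_x$, is the symmetric exchange of $x$ and $u$ between position $i$ and the position of $D$.

Consider a move (M3) at $x\in X_i$, with witness $\kappa[x\mapsto p]$. Write $u=v(x)\in D\in\mathcal{Q}_x$ and $A=v(X_i-x)$. In $\Sigma(\kappa)$ perform the two exchanges
\begin{align*}
(A+u,\;D-u+x,\;C)&\longrightarrow(A+p,\;D-u+x,\;C-p+u)\\
&\longrightarrow(A+p,\;D,\;C-p+x).
\end{align*}
Here $A+p$ is a basis because the witness is a configuration, $C-p+u$ is a basis because $u\notin\cl(C-p)$, and $C-p+x$ is a basis because $p\in\Gamma_x$. In the resulting sequence all members of $\mathcal{Q}_x$ are back in their original state, so it does not depend on $u$. The same sequence is therefore reached from $\Sigma(\kappa')$.
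\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremLocal}]
By Lemma \ref{LemmaRepeated}, $\alpha$ and $\beta$ are joined by moves through $\emptyset$-configurations. Applying Lemma \ref{LemmaLifting} once for each token, we join them through $X$-configurations. By Lemma \ref{LemmaRealization}, the sequences $\Sigma(\alpha)$ and $\Sigma(\beta)$ are equivalent, and these are the two given partitions.
\end{proof}

\section{Degree bounds for White's conjecture}\label{SectionBounds}

\begin{theorem}\label{TheoremMain}
If $M$ has rank $r$ and $k\geq r(r+1)\lambda(M)+r+2$, then any two compatible sequences of $k$ bases of $M$ are equivalent.
\end{theorem}

\begin{proof}
By Observation \ref{ObservationParallel} we may assume that both sequences are partitions of $E$. By Lemma \ref{LemmaLocal} we may assume that they differ in at most $r+1$ positions. Now apply Theorem \ref{TheoremLocal} with $d=r+1$.
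\end{proof}

\begin{theorem}\label{TheoremExplicit}
Let $M$ be a matroid of rank $r$ on $n$ elements. Suppose that one of the following holds:
\begin{enumerate}
\item $k\geq r^24^r$,
\item $M$ is representable over some field and $k\geq r^6$,
\item $k\geq 2r^2n$.
\end{enumerate}
Then any two compatible sequences of $k$ bases of $M$ are equivalent. In particular, $(I_M)_k=(J_M)_k$.
\end{theorem}

\begin{proof}
If $r=1$, compatible sequences differ by a permutation, and transposing two distinct bases is a symmetric exchange. Let $r\geq2$. Since $\lambda(M)\geq r\geq2$, we have
$$r(r+1)\lambda(M)+r+2\leq\tfrac32r^2\lambda(M)+r^2\leq2r^2\lambda(M).$$
By Proposition \ref{PropositionLambda}, the number $\lambda(M)$ is at most $4^r/2$ and at most $n$. For representable $M$ it is also at most $\binom{r+3}{4}\leq r^4/2$. So Theorem \ref{TheoremMain} applies in each case.
\end{proof}

To restrict the exchanges to consecutive positions, we need to be able to move one basis past another. In characteristic zero this follows from the Laplace expansion. We make no claim of novelty for this lemma.

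\begin{lemma}\label{LemmaReversal}
If $M$ is representable over a field of characteristic zero, then for any two bases $B,D$ the pairs $(B,D)$ and $(D,B)$ are equivalent.
\end{lemma}

\begin{proof}
We may assume that $B\neq D$. Contracting $B\cap D$ and deleting the complement of $B\cup D$, we may also assume that $B$ and $D$ partition $E$. Let $V$ be an $r\times2r$ matrix representing $M$. For variables $t=(t_e)_{e\in E}$ consider
$$F(t)=\det\begin{pmatrix}V\operatorname{diag}(t)\\ V\end{pmatrix}=\sum_{\lvert Z\rvert=r}a_Z\prod_{e\in Z}t_e,\qquad a_Z=\pm\det V_Z\det V_{E\setminus Z}.$$
Thus $a_Z\neq0$ exactly when $Z$ and $E\setminus Z$ are both bases. By row operations, $F$ does not change when one scalar is added to all the $t_e$. Hence $\partial F=0$, where $\partial=\sum_e\partial/\partial t_e$. Equivalently,
$$\sum_{z\notin A}a_{A+z}=0\qquad\text{for every }A\subset E\text{ with }\lvert A\rvert=r-1.$$
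Any two pairs $(A+z,E\setminus(A+z))$ that contribute nonzero terms to one such sum differ by a symmetric exchange.

Let $G$ be the sum of those terms of $F$ for which $(Z,E\setminus Z)$ is equivalent to $(B,D)$. By the last remark, $\partial G=0$. As the characteristic is zero, $G$ too is unchanged by adding one scalar to all variables. Evaluating at the indicator vectors of $B$ and $D$, we obtain
$$0\neq a_B=G(\mathbf{1}_B)=G(\mathbf{1}_B-\mathbf{1}_E)=(-1)^rG(\mathbf{1}_D).$$
So the term with $Z=D$ occurs in $G$, which is the assertion.
\end{proof}

\begin{corollary}\label{CorollaryNoncommutative}
Let $M$ be a matroid of rank $r$ representable over a field of characteristic zero, and let $k\geq r^6$. Then any two compatible sequences of $k$ bases are joined by symmetric exchanges between consecutive bases.
\end{corollary}

\begin{proof}
By Lemma \ref{LemmaReversal}, two consecutive bases can be transposed by exchanges in their two positions. An exchange between distant positions can therefore be performed by bringing the two bases together, exchanging, and moving them back. The claim follows from Theorem \ref{TheoremExplicit}(2).
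\end{proof}

\end{document}
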